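\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Ff}{\mathsf{F}_4^{(-20)}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Anosov groups that are indiscrete in rank one: a short proof]{A short proof that some Anosov groups are indiscrete in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ and $\Delta$ be uniform lattices in $\Ff$ and $\Sp(m,1)$. Douba and Tsouvalas proved that, for $m\geq 51$, the group $\Gamma*\Delta$ is isomorphic to an Anosov subgroup of some $\SL_d(\R)$, but to no discrete subgroup of a finite product of rank-$1$ Lie groups. We give a simpler proof, valid for all $m\geq 4$. The Anosov embedding is written down explicitly using a single transvection, and no combination theorem is needed.
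\end{abstract}

\maketitle

\section{Introduction}

Call two Lie groups \emph{isogenous} if they become isomorphic after passing to finite-index subgroups and dividing by finite normal subgroups. By a \emph{rank-$1$ Lie group} we mean a Lie group isogenous to $\Ff$ or, for some $n\geq 2$, to $\mathsf{SO}(n,1)$, $\mathsf{SU}(n,1)$, or $\Sp(n,1)$.

Anosov representations \cite{Labourie, GW} extend the notion of convex cocompactness from these groups to all semisimple Lie groups. Answering a question of Canary, Douba and Tsouvalas \cite{DT} showed that the extension produces new abstract groups. This note gives shorter proofs of their three theorems. The first two are proved in \S\ref{proofs}.

\begin{theorem}\label{single}
No free product of two uniform lattices of $\Ff$ is isomorphic to a discrete subgroup of a rank-$1$ Lie group.
\end{theorem}

The main result is the following, which appears in \cite{DT} with $m\geq 51$.

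\begin{theorem}\label{main}
Let $\Gamma<\Ff$ and $\Delta<\Sp(m,1)$ be uniform lattices, with $m\geq 4$. If $\mathsf{G}$ is isogenous to a finite product of rank-$1$ Lie groups, then no representation $\Gamma*\Delta\to\mathsf{G}$ is both discrete and faithful.
\end{theorem}

As in \cite{DT}, the deep input is the superrigidity of Corlette \cite{Corlette} and Gromov--Schoen \cite{GS}. We also keep the strategy of showing that each simple factor of $\mathsf{G}$ sees very little of one of the two lattices. To carry it out, \cite{DT} uses the classification of totally geodesic subspaces of quaternionic hyperbolic space, and an arithmetic argument in the style of \cite{Kap, CST} involving Property (T), descent to a number field, and a discrete embedding into a product of local fields. We use instead one Lie-algebraic consequence of superrigidity, a standard lemma of Tits, and the inequalities $7>3$ and $55>52$.

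Uniform lattices in rank-$1$ Lie groups are Anosov. Hence the free products above are Anosov by the third theorem, proved in \S\ref{freeproducts}.

\begin{theorem}\label{closed}
A free product of finitely many Anosov subgroups of semisimple linear algebraic $\R$-groups has a faithful $P_1$-Anosov representation into some $\SL_d(\R)$.
\end{theorem}

The larger saving is here. The proof in \cite{DT} rests on the combination theorem of Dey--Kapovich--Leeb \cite{DKL}. That theorem only combines finite-index subgroups, so one also needs residual finiteness, the Kurosh subgroup theorem, quasiconvex subgroups, and induced representations. Danciger--Gu\'eritaud--Kassel \cite{DGK} obtain Theorem \ref{closed}, in a smaller dimension than ours, from their theory of convex cocompactness in projective space; see also \cite{DK, TW}. Our proof is a page of linear algebra, with no limit sets and no finite-index subgroups. We realize $\|g-I\|_{\mathrm{HS}}^2$ as a matrix coefficient, and conjugate one free factor by the transvection that this coefficient determines.

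\section{Preliminaries}

\subsection*{Anosov representations}
Let $\mathsf{G}$ be a real semisimple Lie group with Cartan projection $\mu$, and let $\Theta$ be a nonempty set of simple restricted roots. A representation $\rho$ of a finitely generated group $\Gamma$ into $\mathsf{G}$ is \emph{$\Theta$-Anosov} if there are $c,C>0$ with $\theta(\mu(\rho(\gamma)))\geq c|\gamma|-C$ for all $\theta\in\Theta$ and $\gamma\in\Gamma$, where $|\cdot|$ is a word length. This is the definition used in \cite{DT}; it agrees with the original one by \cite{KLP, BPS}. Such a representation has finite kernel and discrete image. In rank $1$, uniform lattices satisfy the inequality by the Milnor--\v{S}varc lemma.

For an invertible operator $g$ on a Euclidean space, let $\|g\|$ be its operator norm, let $\mu_1(g)\geq\mu_2(g)\geq\cdots$ be the logarithms of its singular values, and put
\[
\alpha(g):=\mu_1(g)-\mu_2(g)=2\log\|g\|-\log\|{\wedge^2}g\|.
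\]
A representation into $\SL_d(\R)$ is \emph{$P_1$-Anosov} if $\alpha(\rho(\gamma))\geq c|\gamma|-C$ for some $c,C>0$ and all $\gamma$. For $g\in\SL_n(\R)$, $n\geq2$, and any invertible $h$, listing singular values gives
\begin{equation}\label{rules}
\alpha(g^{\otimes N})=\alpha(g),\qquad
\alpha(g\oplus h)\geq\min\{\alpha(g),\,\mu_1(g)-\mu_1(h)\}.
\end{equation}
Also $0\leq\mu_1(g)+(n-1)\mu_2(g)$, so that $\mu_2(g)\geq-\mu_1(g)$. Hence
\begin{equation}\label{pad}
\mu_1(g)\geq\tfrac12\alpha(g),\qquad \alpha(g\oplus I)\geq\tfrac12\alpha(g).
\end{equation}

\subsection*{Superrigidity}
We say \emph{bounded} for relatively compact. In the next two statements, $\mathsf{L}$ is $\Ff$ or $\Sp(m,1)$ with $m\geq2$, and $\Lambda<\mathsf{L}$ is a uniform lattice. The following are the forms of superrigidity that \cite{DT} also quotes; for (a), see \cite[Thm.~3.7]{FH}.

\begin{theorem}[Corlette \cite{Corlette}, Gromov--Schoen \cite{GS}]\label{super}\leavevmode
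\begin{enumerate}
\item[(a)] Every representation $\rho:\Lambda\to\GL_d(\R)$ has the form $\rho(\lambda)=\tau(\lambda)\kappa(\lambda)$, where $\tau$ is a continuous representation of $\mathsf{L}$, $\kappa$ is a bounded representation of $\Lambda$, and their images commute.
\item[(b)] Every representation of $\Lambda$ over a non-Archimedean local field of characteristic $0$ is bounded.
\end{enumerate}
\end{theorem}

We use this only through the following consequence.

\begin{lemma}\label{embed}
Let $\mathfrak{h}$ be a semisimple Lie algebra over a local field $k$ of characteristic $0$. If there is an unbounded representation $\rho:\Lambda\to\Aut(\mathfrak{h})$, then $k$ is $\R$ or $\C$, and $\mathrm{Lie}(\mathsf{L})$ embeds in $\mathfrak{h}$ as a real Lie algebra.
\end{lemma}

\begin{proof}
By (b), $k$ is Archimedean. Regard $\mathfrak{h}$ as a real semisimple Lie algebra and write $\rho=\tau\kappa$ as in (a). Then $\tau$ is nontrivial. The Lie bracket $b\in\mathrm{Hom}(\wedge^2\mathfrak{h},\mathfrak{h})$ is fixed by $\rho(\Lambda)$, so $\tau(\Lambda)b=\kappa(\Lambda)b$ is bounded. Since $\Lambda$ is uniform, $\tau(\mathsf{L})b$ is bounded too. For $X$ in a restricted root space of $\mathsf{L}$, the map $s\mapsto\tau(\exp sX)b$ is thus a bounded polynomial, and so is constant. These one-parameter subgroups generate $\mathsf{L}$, so $\tau(\mathsf{L})\subset\Aut(\mathfrak{h})$. The derivative of $\tau$ is then a nonzero homomorphism from the simple Lie algebra $\mathrm{Lie}(\mathsf{L})$ to $\mathrm{Der}(\mathfrak{h})\cong\mathfrak{h}$.
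\end{proof}

We also recall a variant of Kronecker's theorem on roots of unity.

\begin{lemma}[Tits {\cite[Lem.~4.1]{Tits}}]\label{tits}
If $F$ is a finitely generated field and $z\in F^\times$ is not a root of unity, then $F$ embeds in a local field in which $|z|\neq1$.
\end{lemma}

\section{Proofs of Theorems \ref{single} \& \ref{main}}\label{proofs}

Write $\mathfrak{f}$ for the Lie algebra of $\Ff$, which has dimension $52$.

\begin{proposition}\label{bounded}
Let $\Gamma<\Ff$ be a uniform lattice, and let $\mathfrak{g}$ be $\mathfrak{so}(n,1)$, $\mathfrak{su}(n,1)$, or $\mathfrak{sp}(n,1)$, with $n\geq2$. Then every representation $\Gamma\to\Aut(\mathfrak{g})$ is bounded.
\end{proposition}

\begin{proof}
Otherwise $\mathfrak{f}\subset\mathfrak{g}$ by Lemma \ref{embed}. A Cartan subspace of $\mathfrak{f}$ is spanned by an element $H$ whose eigenvalues on $\mathfrak{f}$ are $0,\pm1,\pm2$, where $2$ has multiplicity $7$. This element is $\R$-diagonalizable in every finite-dimensional representation of $\mathfrak{f}$, in particular on $\mathfrak{g}$. So it spans a Cartan subspace of $\mathfrak{g}$. Its eigenvalues on $\mathfrak{g}$ are therefore among $0,\pm a,\pm2a$ for some $a>0$, where $2a$ has multiplicity $0$, $1$, or $3$ in the three respective cases. Both $1$ and $2$ occur, so $a=1$ and $7\leq3$, which is absurd.
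\end{proof}

\begin{proposition}\label{torsion}
Let $\Delta<\Sp(m,1)$ be a uniform lattice, with $m\geq4$, and let $\rho:\Delta\to\Aut(\mathfrak{f})$ be a representation. Then $\rho(\delta)$ has finite order for every $\delta\in\Delta$.
\end{proposition}

\begin{proof}
The complexification of $\mathfrak{sp}(m,1)$ is simple of dimension $(m+1)(2m+3)\geq55$. So $\mathfrak{sp}(m,1)$ embeds in no Lie algebra of dimension $52$ over $\R$ or over $\C$. By Lemma \ref{embed}, every action of $\Delta$ on a $52$-dimensional semisimple Lie algebra over a local field of characteristic $0$ is therefore bounded.

In particular $\rho$ is bounded, so $\rho(\delta)$ is diagonalizable over $\C$. Suppose that one of its eigenvalues $z$ is not a root of unity. Fix a basis of $\mathfrak{f}$. The structure constants, the matrix entries of $\rho(\Delta)$, and $z$ generate a finitely generated field, which Lemma \ref{tits} embeds in a local field $k$ with $|z|\neq1$. The same structure constants define a $52$-dimensional Lie algebra over $k$, which is semisimple because its Killing form is nondegenerate. The same matrices define an action of $\Delta$ on it. This action is unbounded since $|z|\neq1$, a contradiction.
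\end{proof}

If $\mathsf{G}$ is isogenous to a finite product of rank-$1$ Lie groups, then $\mathsf{G}$ has finitely many components, its identity component $\mathsf{G}^\circ$ has finite center, and its Lie algebra is a sum $\mathfrak{g}=\mathfrak{g}_1\oplus\dots\oplus\mathfrak{g}_q$ of simple Lie algebras of real rank $1$. Thus $\mathrm{Ad}:\mathsf{G}\to\Aut(\mathfrak{g})$ is a proper map, and it sends $\mathsf{G}^\circ$ into $\prod_i\Aut(\mathfrak{g}_i)$. With the two propositions in hand, we conclude essentially as in \cite{DT}.

\begin{proof}[Proof of Theorem \ref{single}]
Suppose that $\Gamma_1*\Gamma_2$ is discrete in a rank-$1$ Lie group, where the $\Gamma_i$ are uniform lattices of $\Ff$. By Proposition \ref{bounded} the Lie algebra of that group is $\mathfrak{f}$, so $\Gamma_1*\Gamma_2$ acts properly on $\mathbb{O}\mathbf{H}^2$. As $\Gamma_1$ has virtual cohomological dimension $16=\dim\mathbb{O}\mathbf{H}^2$, it acts cocompactly \cite[Prop.~VIII.8.1]{Brown}. It then has finite index in $\Gamma_1*\Gamma_2$, which is false.
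\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho:\Gamma*\Delta\to\mathsf{G}$ be a representation. Replacing $\Gamma$ and $\Delta$ by finite-index subgroups, we may assume that its image lies in $\mathsf{G}^\circ$. Let $\rho_i:\Gamma*\Delta\to\Aut(\mathfrak{g}_i)$ be the components of $\mathrm{Ad}\circ\rho$. Take $\delta\in\Delta$ of infinite order. By Proposition \ref{torsion}, after replacing $\delta$ by a power we have $\rho_i(\delta)=1$ whenever $\mathfrak{g}_i\cong\mathfrak{f}$. For all other $i$, the group $\rho_i(\Gamma)$ is bounded by Proposition \ref{bounded}. Hence the infinite set $\{\gamma\delta\gamma^{-1}:\gamma\in\Gamma\}$ has bounded image under every $\rho_i$, and so under $\rho$. Thus $\rho$ is not discrete and faithful.
\end{proof}

\section{Anosov subgroups and free products}\label{freeproducts}

Theorem \ref{closed} reduces to the following statement.

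\begin{proposition}\label{explicit}
If $\Gamma_1$ and $\Gamma_2$ are $P_1$-Anosov subgroups of $\SL_n(\R)$, then $\Gamma_1*\Gamma_2$ has a faithful $P_1$-Anosov representation into $\SL_{4n^2}(\R)$.
\end{proposition}

The reduction is standard; compare \cite[\S3]{DeyT}.

\begin{proof}[Proof of Theorem \ref{closed}]
An Anosov subgroup $\Gamma$ of a semisimple linear algebraic $\R$-group has a $P_1$-Anosov representation $\psi$ into some special linear group, possibly with finite kernel \cite[\S4]{GW}. It also has a faithful representation $\iota$ into some special linear group, and $\mu_1(\iota(\gamma))\leq A|\gamma|$ for some constant $A$. By \eqref{rules} and \eqref{pad},
\[
\alpha\big(\psi(\gamma)^{\otimes N}\oplus\iota(\gamma)\big)\geq\min\big\{\alpha(\psi(\gamma)),\ \tfrac N2\alpha(\psi(\gamma))-A|\gamma|\big\},
\]
so the faithful representation $\psi^{\otimes N}\oplus\iota$ is $P_1$-Anosov for large $N$. By \eqref{pad}, we may add trivial summands to give two such representations the same dimension. Now apply Proposition \ref{explicit} and induct on the number of factors.
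\end{proof}

Ping-pong with large unipotent matrices goes back at least to Sanov \cite{Sanov}, and estimating products by means of an invariant cone is classical (see \cite{Benoist}). The closest precedent for the next lemma is the estimate of Tsouvalas--Weisman \cite[Thm.~1.2]{TW} for semigroups in ping-pong position, which allows a bounded loss at each letter. A transvection produces instead an arbitrarily large gain at each letter. This gain will absorb the additive constant in the Anosov inequality.

\begin{lemma}\label{transvection}
Let $u,v$ be orthonormal vectors in a Euclidean space $V$, let $0<\varepsilon\leq1$ and $t\geq6/\varepsilon^2$, and define $T\in\SL(V)$ by $Tx=x+t\langle x,u\rangle v$. Suppose that $g_1,\dots,g_r\in\GL(V)$ satisfy $\langle g_iv,u\rangle\geq\varepsilon\|g_i\|$. Then, for any choice of signs, the product $w=g_1T^{\pm1}g_2T^{\pm1}\cdots g_rT^{\pm1}$ satisfies
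\[
\alpha(w)\geq\sum_{i=1}^r\Big(\alpha(g_i)+\log\frac{\varepsilon^2t}{8}\Big).
\]
\end{lemma}

\begin{proof}
Consider the cone $\mathcal{C}=\{x\in V:|\langle x,u\rangle|\geq\frac{\varepsilon}{2}\|x\|\}$. Let $x\in\mathcal{C}$, and set
\[
y=g_iT^{\pm1}x=g_ix\pm t\langle x,u\rangle g_iv,\qquad M=\|g_i\|\,|\langle x,u\rangle|.
\]
Since $\|g_ix\|\leq\frac{2}{\varepsilon}M$ and $\frac{\varepsilon t}{2}\geq1+\frac2\varepsilon$, we have
\[
\|y\|\leq\Big(t+\frac2\varepsilon\Big)M,\qquad
|\langle y,u\rangle|\geq\Big(\varepsilon t-\frac2\varepsilon\Big)M\geq\frac{\varepsilon}{2}\Big(t+\frac2\varepsilon\Big)M.
\]
So $y\in\mathcal{C}$ and $|\langle y,u\rangle|\geq\frac{\varepsilon t}{2}\|g_i\|\,|\langle x,u\rangle|$. Iterating from $x=u$ gives
\[
\|w\|\geq\prod_{i=1}^r\frac{\varepsilon t}{2}\|g_i\|.
\]
On the other hand, $T^{\pm1}$ is the identity on the hyperplane $u^\perp$, so its second singular value is at most $1$. Hence $\|{\wedge^2}T^{\pm1}\|\leq\|T^{\pm1}\|\leq2t$, and
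\[
\|{\wedge^2}w\|\leq\prod_{i=1}^r2t\,\|{\wedge^2}g_i\|.
\]
Substitute both bounds into $\alpha(w)=2\log\|w\|-\log\|{\wedge^2}w\|$.
\end{proof}

It remains to make every nontrivial element of $\Gamma_1$ and $\Gamma_2$ satisfy the hypothesis of the lemma. As in \cite{DT, DGK}, we make room by taking a square of the representation and adding trivial summands.

\begin{proof}[Proof of Proposition \ref{explicit}]
Let $V=(\R^n\oplus\R^n)^{\otimes2}$ and define $\eta:\SL_n(\R)\to\SL(V)$ by $\eta(g)=(g\oplus I_n)^{\otimes2}$. Then $\|\eta(g)\|=\|g\|^2$, and $\alpha(\eta(g))\geq\frac12\alpha(g)$ by \eqref{rules} and \eqref{pad}. With $e_1,\dots,e_n$ the standard basis of $\R^n$, the vectors
\[
u=\frac1{2\sqrt n}\sum_{i=1}^n(e_i,-e_i)^{\otimes2},\qquad
v=\frac1{2\sqrt n}\sum_{j=1}^n(e_j,e_j)^{\otimes2}
\]
are orthonormal, and
\begin{equation}\label{coefficient}
\langle\eta(g)v,u\rangle=\frac1{4n}\sum_{i,j}\langle ge_j-e_j,e_i\rangle^2\geq\frac{\|g-I\|^2}{4n}.
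\end{equation}
In particular $\eta$ is faithful.

As $\Gamma_1$ and $\Gamma_2$ are discrete, there is $\beta\in(0,1]$ with $\|\gamma-I\|\geq\beta$ for every nontrivial $\gamma$ in either group. For such $\gamma$ we have $\|\gamma\|\leq1+\|\gamma-I\|\leq\frac2\beta\|\gamma-I\|$. So \eqref{coefficient} gives
\[
\langle\eta(\gamma)v,u\rangle\geq\varepsilon\|\eta(\gamma)\|,\qquad\text{where }\varepsilon=\frac{\beta^2}{16n}.
\]
Choose $c,C>0$ such that $\alpha(\eta(\gamma))\geq c|\gamma|-C$ on each of $\Gamma_1$ and $\Gamma_2$. Let $T$ be the transvection of Lemma \ref{transvection} with $t=8e^C/\varepsilon^2$, and define $\rho:\Gamma_1*\Gamma_2\to\SL(V)$ by
\[
\rho(\gamma)=\eta(\gamma)\quad(\gamma\in\Gamma_1),\qquad
\rho(\gamma)=T\eta(\gamma)T^{-1}\quad(\gamma\in\Gamma_2).
\]

Give $\Gamma_1*\Gamma_2$ the union of the two generating sets. For a reduced word $\gamma=\gamma_1\cdots\gamma_r$, whose letters are nontrivial and alternate between the factors, we have
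\[
\rho(\gamma)=a\cdot\eta(\gamma_1)T^{\pm1}\cdots\eta(\gamma_r)T^{\pm1}\cdot b
\]
with $a\in\{I,T\}$ and $b\in\{I,T^{-1}\}$. Multiplication by $a$ and $b$ changes $\alpha$ by at most a constant $C'$ depending only on $T$. Since $\log(\varepsilon^2t/8)=C$, Lemma \ref{transvection} yields
\[
\alpha(\rho(\gamma))\geq\sum_{i=1}^r\big(\alpha(\eta(\gamma_i))+C\big)-C'\geq c\sum_{i=1}^r|\gamma_i|-C'\geq c|\gamma|-C'.
\]
Thus $\rho$ is $P_1$-Anosov, and so has finite kernel. Every torsion element of $\Gamma_1*\Gamma_2$ is conjugate into one of the factors, on which $\rho$ is injective. Hence $\rho$ is faithful.
\end{proof}

\end{document}
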